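\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}

\title[The probability of an unramified field]{The probability that a random \texorpdfstring{$p$}{p}-adic polynomial defines an unramified field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shmueli computed the probability that a Haar random polynomial over $\ZZ_p$ defines an unramified field, and proved that the answer is a rational function of $p$ which is unchanged by $p \mapsto 1/p$.
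We give a short proof of this theorem, including the explicit formula and the two monic versions.
The only tools are Hensel's lemma and M\"obius inversion.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n \ge 1$.
Draw $\xi_0, \dots, \xi_n$ independently from the Haar probability measure on $\ZZ_p$, and put
\begin{equation*}
f_n(X) = \xi_0 + \xi_1 X + \dots + \xi_n X^n, \qquad A_n = \QQ_p[X]/\langle f_n \rangle .
\end{equation*}
With probability one, $A_n$ is a product of fields.
If these have residue degrees $d_i$ and ramification indices $e_i$, the multiset $(d_1^{e_1} \dots d_k^{e_k})$ is called the splitting type of $A_n$.
Write $\rho(\sigma;p)$ for the probability that the splitting type is $\sigma$.
Write $\alpha(\sigma;p)$ for the same probability when $\xi_n$ is set equal to $1$, and $\beta(\sigma;p)$ when, in addition, $\xi_0, \dots, \xi_{n-1}$ are conditioned to lie in $p\ZZ_p$.

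Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} found that the distribution of the number of roots of $f_n$ in $\QQ_p$ is symmetric under $p \mapsto p^{-1}$.
This led them to the following conjecture.

\begin{conj}[{\cite[Conjecture 1.2]{BCFG}}]
For every splitting type $\sigma$, the three probabilities above are rational functions of $p$, and
\begin{equation*}
\rho(\sigma;p) = \rho(\sigma;p^{-1}), \qquad \alpha(\sigma;p) = \beta(\sigma;p^{-1}).
\end{equation*}
\end{conj}

Shmueli \cite{Shm} settled the case $\sigma = (n^1)$, in which $A_n$ is the unramified field of degree $n$.
Our purpose is to give a short proof of that result.

\begin{theorem}[Shmueli]
\label{main}
Let $n \ge 1$ and $\sigma = (n^1)$.
There is a function $J_n^* \in \QQ(t)$ such that, for every prime $p$,
\begin{align}
\label{eq:rho}
\rho(\sigma;p) &= \frac{p-1}{p^{n+1}-1} \left( p^n J_n^*(p) + J_n^*(p^{-1}) \right), \\
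\label{eq:alpha}
\alpha(\sigma;p) &= J_n^*(p), \\
\label{eq:beta}
\beta(\sigma;p) &= J_n^*(p^{-1}).
\end{align}
\end{theorem}

We prove the theorem with the explicit function of \cite{Shm}.
This is $J_n^*(t) = \frac1n J_n(t, t^{-n/2})$, where $J_1 = 1$ and, with $\mu$ denoting the M\"obius function,
\begin{equation}
\label{eq:def}
J_n(u,v) = \frac{1}{u^{n-1} - v^{n-1}} \sum_{1 \ne d \mid n} v^{n/d-1} \Bigl( \sum_{e \mid d} \mu(d/e)\, u^{e-1} \Bigr) J_{n/d}(u^d, v) \qquad (n > 1).
\end{equation}

The proof in \cite{Shm} reaches \eqref{eq:def} through Caruso's formula for the expected number of roots \cite{Car} and the evaluation of a discriminant integral.
Most of that paper is devoted to an inversion formula for $J_n$, which is proved by comparing coefficients in the incidence algebras of subposets of the divisor lattice.
For tame splitting types, which include $(n^1)$, Del Corso and Dvornicich \cite{DD} and Yin \cite{Yin} proved rationality by recursions, and G, Wei and Yin \cite{GWY} deduced the symmetry of $\rho$ from resolution of singularities and Poincar\'e duality.
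The revised version of \cite[\S1.1]{GWY} also announces a companion paper that covers wild splitting types by another method.
We have not seen the companion paper, so we cannot compare our argument with it.

Our main observation is that a single M\"obius inversion turns \eqref{eq:def} into
\begin{equation}
\label{eq:key}
\sum_{d \mid n} \mu(d) \bigl( u^{n-1} - v^{n/d-1} \bigr) J_{n/d}(u^d, v) = 0,
\end{equation}
and that this recursion, unlike \eqref{eq:def}, has the required symmetry term by term.
This replaces the whole incidence algebra argument (Section~\ref{sec:inversion}).
We then obtain \eqref{eq:def} by reducing polynomials modulo $p$, with no root counts, discriminants or integrals (Section~\ref{sec:reduction}).

Several ideas are borrowed.
Deducing a symmetry from a symmetric recursion with a unique solution, using Hensel's lemma as a measure-preserving map, and rescaling the variable by $p$ all appear in the work of Buhler, Goldstein, Moews and Rosenberg \cite{BGMR} on totally split polynomials, and in \cite{BCFG}.
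So does the reduction of the non-monic problem to the monic ones.
The enlargement of the base field in Lemma~\ref{norm} is the counterpart for polynomials of a step that \cite{Shm} and \cite{Yin} perform on roots.

\section{Notation and standard facts}

Throughout, $q$ is a power of $p$, and all fields of characteristic zero lie in a fixed algebraic closure of $\QQ_p$.
A bar denotes reduction modulo $p$.

\subsection{Unramified fields}
Let $\QQ_q$ be the unramified extension of $\QQ_p$ with residue field $\FF_q$.
Its ring of integers $\ZZ_q$ has maximal ideal $p\ZZ_q$.
The extension $\QQ_{q^d}/\QQ_q$ is Galois with group $\Gal(\FF_{q^d}/\FF_q)$.
A finite extension of $\QQ_p$ contains $\QQ_q$ as soon as its residue field contains $\FF_q$.
See \cite[Ch.~III, \S5]{Ser}.

We call $f \in \QQ_q[X]$ of degree $n$ \emph{inert over $\QQ_q$} if $\QQ_q[X]/\langle f \rangle \cong \QQ_{q^n}$.
Given any root $x$ of $f$, this is equivalent to $\QQ_q(x) = \QQ_{q^n}$.
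Thus $A_n$ has splitting type $(n^1)$ exactly when $f_n$ is inert of degree $n$ over $\QQ_p$.

\subsection{Random lifts}
Monic polynomials of degree $n$ over $\ZZ_q$ carry the Haar probability measure of $\ZZ_q^n$.
A \emph{lift} of a monic $g \in \FF_q[X]$ of degree $n$ is a monic $f \in \ZZ_q[X]$ with $\bar f = g$.
The lifts of $g$ form a set of measure $q^{-n}$, and conditioning on this set gives a \emph{random lift} of $g$.
Its law is characterized by being uniform on the classes of lifts modulo $p^k$, for every $k \ge 1$.

The number of monic irreducible polynomials of degree $d$ over $\FF_q$ is $M_d(q)$, where
\begin{equation*}
M_d(t) = \frac1d \sum_{e \mid d} \mu(d/e)\, t^e .
\end{equation*}

\subsection{Hensel's lemma}
Let $R$ be $\ZZ_q$ or $\ZZ_q/p^k\ZZ_q$, and let $f \in R[X]$ be monic.
Every factorization of $\bar f$ into pairwise coprime monic factors is the reduction of a unique factorization of $f$ into monic factors in $R[X]$.
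See \cite[Ch.~III, \S4.3]{Bou}.

\section{The inversion formula}
\label{sec:inversion}

The symmetry in Theorem~\ref{main} comes from the following identity of \cite{Shm}, which we deduce from \eqref{eq:key}.

\begin{prop}
\label{inversion}
For all $n \ge 1$ we have $J_n(u^{-1}, v^{-1}) = v^{n-1} J_n(u,v)$.
\end{prop}

\begin{lem}
\label{key}
The identity \eqref{eq:key} holds for all $n \ge 1$.
\end{lem}

\begin{proof}
Multiply \eqref{eq:def} by $u^n - uv^{n-1}$ and move $uv^{n-1}J_n(u,v)$ to the right, where it supplies the missing term $d = 1$.
The result, which also holds for $n = 1$, is
\begin{equation}
\label{eq:full}
u^n J_n(u,v) = \sum_{d \mid n} \sum_{e \mid d} \mu(d/e)\, u^e\, v^{n/d-1} J_{n/d}(u^d, v).
\end{equation}
Writing $d = ek$, we can state this as
\begin{equation*}
u^n J_n(u,v) = \sum_{e \mid n} S_{n/e}(u^e, v),
\qquad \text{where} \quad
S_m(u,v) = u \sum_{k \mid m} \mu(k)\, v^{m/k-1} J_{m/k}(u^k, v).
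\end{equation*}
Apply the first equation with $(n/d, u^d)$ in place of $(n,u)$, multiply by $\mu(d)$, and sum over $d \mid n$.
Collecting the terms with $de = c$ gives
\begin{equation*}
u^n \sum_{d \mid n} \mu(d) J_{n/d}(u^d, v)
= \sum_{c \mid n} S_{n/c}(u^c, v) \sum_{d \mid c} \mu(d)
= S_n(u,v).
\end{equation*}
After division by $u$, this is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inversion}]
Replace $(u,v)$ by $(u^{-1}, v^{-1})$ in \eqref{eq:key} and multiply by $-u^{n-1}$:
\begin{equation*}
\sum_{d \mid n} \mu(d) \bigl( u^{n-1} - v^{n/d-1} \bigr)\, v^{1-n/d} J_{n/d}(u^{-d}, v^{-1}) = 0 .
\end{equation*}
So the sequence $v^{1-n} J_n(u^{-1}, v^{-1})$ satisfies the same recursion \eqref{eq:key} as the sequence $J_n(u,v)$, and both start with $1$.
For $n > 1$ the recursion determines the $n$th term from the earlier ones, because its coefficient $u^{n-1} - v^{n-1}$ is nonzero.
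Hence the two sequences coincide.
\end{proof}

We now specialize to one variable.
The recursion \eqref{eq:def} never divides by zero when $0 < v < 1 < u$ or $0 < u < 1 < v$.
We may therefore put $(u,v) = (t, t^{-n/2})$ for any positive real $t \ne 1$, and then
\begin{equation*}
J_{n/d}(u^d, v) = \frac nd J_{n/d}^*(t^d), \qquad v^{n/d-1} = t^{-d\binom{n/d}{2}} .
\end{equation*}
Equation \eqref{eq:full} and Proposition~\ref{inversion} become
\begin{align}
\label{eq:star-rec}
t^n J_n^*(t) &= \sum_{d \mid n} M_d(t)\, t^{-d\binom{n/d}{2}} J_{n/d}^*(t^d), \\
\label{eq:star-inv}
J_n^*(t^{-1}) &= t^{-\binom n2} J_n^*(t).
\end{align}
For $n > 1$, we can solve \eqref{eq:star-rec} for $J_n^*(t)$, since $t^n - t^{1-\binom n2} \ne 0$.
All the exponents are integers and $J_1^* = 1$, so $J_n^* \in \QQ(t)$ by induction.

\section{The reduction of a monic polynomial}
\label{sec:reduction}

Let $\alpha_n(q)$ be the probability that a random monic polynomial of degree $n$ over $\ZZ_q$ is inert over $\QQ_q$.
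Let $\beta_n(q)$ be the same probability for a random lift of $X^n$.
In this section we compute both.

\begin{prop}
\label{monic}
For all $n \ge 1$ and all prime powers $q$,
\begin{equation*}
\alpha_n(q) = J_n^*(q) \qquad \text{and} \qquad \beta_n(q) = J_n^*(q^{-1}).
\end{equation*}
\end{prop}

\begin{lem}
\label{scaling}
We have $\beta_n(q) = q^{-\binom n2} \alpha_n(q)$.
\end{lem}

\begin{proof}
The map $h(X) \mapsto p^n h(X/p)$ multiplies roots by $p$, so it sends the inert monic polynomials of degree $n$ over $\ZZ_q$ to inert lifts of $X^n$.
Every inert lift of $X^n$ arises in this way, because its roots lie in the maximal ideal of $\ZZ_{q^n}$, which is $p\ZZ_{q^n}$.
The map multiplies the coefficient of $X^{n-i}$ by $p^i$, so it multiplies measures by $q^{-(1 + 2 + \dots + n)}$.
Hence $q^{-n} \beta_n(q) = q^{-n(n+1)/2} \alpha_n(q)$.
\end{proof}

\begin{lem}
\label{norm}
Let $g \in \FF_q[X]$ be monic and irreducible of degree $d$, and let $m \ge 1$.
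A random lift of $g^m$ to $\ZZ_q[X]$ is inert over $\QQ_q$ with probability $\beta_m(q^d)$.
\end{lem}

\begin{proof}
Let $\zeta \in \FF_{q^d}$ be a root of $g$, and let $G = \Gal(\QQ_{q^d}/\QQ_q)$.
Then
\begin{equation}
\label{eq:coprime}
g^m = \prod_{\tau \in G} (X - \tau\zeta)^m,
\end{equation}
with pairwise coprime factors.
If $h \in \ZZ_{q^d}[X]$ is a lift of $(X-\zeta)^m$, then its norm $N(h) = \prod_{\tau \in G} \tau h$ lies in $\ZZ_q[X]$ and is a lift of $g^m$.

Conversely, let $f \in \ZZ_q[X]$ be a lift of $g^m$.
Hensel's lemma lifts \eqref{eq:coprime} to a unique factorization $f = \prod_\tau h_\tau$ over $\ZZ_{q^d}$.
Since $G$ fixes $f$, uniqueness forces $h_\tau = \tau h_1$, so $f = N(h_1)$.
Moreover, uniqueness over $\ZZ_{q^d}/p^k\ZZ_{q^d}$ shows that $N(h) \equiv N(h') \pmod{p^k}$ if and only if $h \equiv h' \pmod{p^k}$.
Thus $N$ induces a bijection on classes of lifts modulo $p^k$ for every $k$.
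It therefore sends a random lift of $(X-\zeta)^m$ to a random lift of $g^m$.

Let $x$ be a root of $h$, and hence of $N(h)$.
Its residue class is $\zeta$, so $\QQ_q(x)$ contains $\QQ_{q^d}$; that is, $\QQ_q(x) = \QQ_{q^d}(x)$.
Consequently $N(h)$ is inert over $\QQ_q$ if and only if $h$ is inert over $\QQ_{q^d}$, as both conditions say that this field is $\QQ_{q^{dm}}$.

Finally, choose $z \in \ZZ_{q^d}$ with $\bar z = \zeta$.
If $h$ is a random lift of $(X-\zeta)^m$, then $h(X+z)$ is a random lift of $X^m$, and it is inert exactly when $h$ is.
This happens with probability $\beta_m(q^d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monic}]
An inert monic polynomial of degree $n$ over $\ZZ_q$ is irreducible.
By Hensel's lemma, its reduction is $g^{n/d}$ for a monic irreducible $g$ of some degree $d \mid n$.
There are $M_d(q)$ such $g$, and each reduction occurs with probability $q^{-n}$.
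Lemmas~\ref{norm} and~\ref{scaling} now give
\begin{equation*}
q^n \alpha_n(q) = \sum_{d \mid n} M_d(q)\, \beta_{n/d}(q^d)
= \sum_{d \mid n} M_d(q)\, q^{-d\binom{n/d}{2}} \alpha_{n/d}(q^d).
\end{equation*}
This is the recursion \eqref{eq:star-rec} at $t = q$, and $\alpha_1(q) = 1$.
Induction on $n$, for all $q$ at once, yields $\alpha_n(q) = J_n^*(q)$.
By Lemma~\ref{scaling} and \eqref{eq:star-inv}, it follows that $\beta_n(q) = q^{-\binom n2} J_n^*(q) = J_n^*(q^{-1})$.
\end{proof}

\begin{rem}
In terms of probabilities, \eqref{eq:key} says that
\begin{equation*}
q^{n-1} \sum_{d \mid n} \frac{\mu(d)}{d}\, \alpha_{n/d}(q^d) = \sum_{d \mid n} \frac{\mu(d)}{d}\, \beta_{n/d}(q^d).
\end{equation*}
Like Lemma~\ref{scaling}, this relation is unchanged if we exchange $\alpha$ with $\beta$ and $q$ with $q^{-1}$.
It plays the role that the generating function identity \cite[(1-2)]{BGMR} plays for totally split polynomials.
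\end{rem}

\section{Main proof}

Let $\sigma = (n^1)$.
We saw in Section~\ref{sec:inversion} that $J_n^* \in \QQ(t)$, so only the three formulas of Theorem~\ref{main} remain.

\begin{proof}[Proof of \eqref{eq:alpha} and \eqref{eq:beta}]
These are the case $q = p$ of Proposition~\ref{monic}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rho}]
Dividing $f_n$ by the largest power of $p$ that divides it leaves $A_n$ unchanged, and the quotient has the law of $f_n$ conditioned on $\bar f_n \ne 0$.
So we may impose this condition.
Then $\bar f_n$ is uniform among the $p^{n+1} - 1$ nonzero polynomials of degree at most $n$.
We discard the null event $\xi_0 \xi_n = 0$.

Suppose that $f_n$ is inert.
Its roots $x_1, \dots, x_n$ are conjugate, so they have the same absolute value.
If they are integral, then $f_n/\xi_n = \prod_i (X - x_i)$ lies in $\ZZ_p[X]$, so $\xi_n$ is a unit and $\deg \bar f_n = n$.
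Otherwise $f_n/\xi_0 = \prod_i (1 - X/x_i)$ lies in $1 + p\ZZ_p[X]$, so $\xi_0$ is a unit and $\deg \bar f_n = 0$.
Hence only these two degrees contribute to $\rho$.

There are $(p-1)p^n$ reductions of degree $n$.
Conditionally on $\deg \bar f_n = n$, the polynomial $f_n/\xi_n$ is a random monic polynomial, so $f_n$ is inert with probability $\alpha_n(p)$.

There are $p-1$ reductions of degree $0$.
Conditionally on $\deg \bar f_n = 0$, the polynomial $X^n f_n(1/X)/\xi_0$ is a random lift of $X^n$.
Its roots are the inverses of those of $f_n$, so $f_n$ is inert with probability $\beta_n(p)$.

Altogether,
\begin{equation*}
\rho(\sigma;p) = \frac{(p-1)p^n \alpha_n(p) + (p-1)\beta_n(p)}{p^{n+1} - 1},
\end{equation*}
and Proposition~\ref{monic} turns this into \eqref{eq:rho}.
\end{proof}

\end{document}
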